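\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Om{\Omega}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\di{\,\mathrm{d}}
\def\Op{\mathcal{H}}
\def\hf{\mathfrak{h}}
\def\Odr{\mathcal{O}}
\def\Wo{\mathring{W}_2^1(\Om,\gamma)}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\allowdisplaybreaks

\title{Sharp operator estimates in periodic homogenization with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study a symmetric elliptic operator with $\e$-periodic measurable coefficients in a smooth bounded domain, with the Dirichlet condition on one part of the boundary and the Neumann condition on the rest. When the two parts do not meet, the resolvent is known to converge in operator norm at the rate $\e$. We show that this rate fails in general when they meet, and that the optimal rate is $\e|\ln\e|$ in every dimension $d\geqslant2$. If the conditions alternate on a scale $\ell$, the optimal rate is $\e\ln(2+\ell/\e)$, uniformly in $\ell$. For planar domains that are flat near the junction points we find the leading term of the error for the resolvent and for the simple eigenvalues. This gives a necessary and sufficient condition for the rate $\e$ in that setting.}
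\end{quote}

\section{Introduction}

Operator estimates measure the distance between the resolvent of $-\Div A(x/\e)\nabla$, with $A$ periodic, and the resolvent of the homogenized operator. In the whole space this distance is $\Odr(\e)$ in the norm of operators in $L_2$, as was shown by Birman and Suslina \cite{BS} and by Zhikov \cite{Z}. The same order was then established in smooth bounded domains with either the Dirichlet or the Neumann condition, see \cite{Gr}, \cite{S1}, \cite{S2} and the survey \cite{ZP}. Lipschitz domains were treated in \cite{KLS}.

Much less is known when both conditions are present. Shen and Zhuge \cite{SZ} bounded the $L_2$-error for the mixed problem by $C\e\|u\|_{W_2^2}$, where $u$ is the homogenized solution. This is an operator estimate if the Dirichlet and Neumann parts are at a positive distance. If they meet, then $u$ generally has a square root singularity along the junction and is not in $W_2^2$, however smooth the data are. Its natural smoothness is $B^{3/2}_{2,\infty}$, see Savar\'e \cite{Sa}. Senik \cite{Se} obtained operator estimates under assumptions of this fractional type, and the smoothness $B^{3/2}_{2,\infty}$ corresponds there to the order $\e^{1/2}$. To the best of our knowledge, the optimal order for the mixed problem has not been determined, and it was not known whether the order $\e$ survives.

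We answer this question for scalar symmetric operators. The optimal order is $\e|\ln\e|$. The upper bound holds for measurable coefficients and for any Dirichlet part with Lipschitz boundary. The lower bound holds already for a laminate with smooth coefficients.

We also allow the two conditions to alternate on a small scale $\ell$. For non-oscillating coefficients this is a classical subject of boundary homogenization, see \cite{DL}, \cite{C}, \cite{Ga}, and \cite{BC} for uniform resolvent convergence. Although the size of the junction set grows as $\ell\to0$, the error does not. Its optimal order is $\e\ln(2+\ell/\e)$, so the logarithm disappears once the alternation is as frequent as the oscillation of the coefficients.

In the plane we identify the source of the logarithm. The boundary layers displace the effective Dirichlet wall and the effective Neumann wall by amounts of order $\e$, and these two amounts need not agree. The resulting step moves the effective junction point along the boundary by a distance of order $\e|\ln\e|$. Accordingly, the leading term of the error is $\e|\ln\e|$ times an operator of finite rank. The lowest eigenvalue acquires a correction of the same order, in contrast with the corrections of order $\e$ for the Dirichlet problem \cite{MV}.

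Several of our tools are known. The smoothed first order approximation is standard, see \cite{ZP}, \cite{S1}. So are the cancellation of the third order effective term for scalar symmetric operators and the theory of boundary layers, see \cite{MV}, \cite{AA}. The use of one-sided translations goes back to Savar\'e \cite{Sa}. In Lemma~\ref{lm3.1} we compare the mixed and the Dirichlet problems by the energy argument of Borisov and Cardone \cite{BC}. The lower bound uses an explicit harmonic function of Gadyl'shin \cite{Ga}, in the form given in \cite{BC}. Logarithmic terms produced by singular points are familiar from the theory of singularly perturbed domains \cite{MNP}.

The paper is organized as follows. Section~2 contains the statements. In Section~3 we bound the energy of the homogenized solution in a thin boundary strip. The upper bound is proved in Section~4 and the lower bound in Section~5. Section~6 deals with the planar asymptotics.

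\section{Statement of the problem and the main results}

Let $\Om\subset\R^d$, $d\geqslant2$, be a bounded domain with $C^2$ boundary, and let $0<\e\leqslant1/2$. We put
\[
\delta(x):=\operatorname{dist}(x,\p\Om),\qquad \Om_h:=\{x\in\Om:\delta(x)<h\}.
\]
The scalar product and the norm in $L_2(\Om)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and the latter symbol also denotes the norm of an operator in $L_2(\Om)$. Functions are real unless stated otherwise, and repeated coordinate indices are summed. For a $\mathbb{Z}^d$-periodic function $b$ we write $\la b\ra$ for its mean, and $b^\e(x):=b(x/\e)$.

Let $A$ be a real symmetric $\mathbb{Z}^d$-periodic matrix that is measurable, bounded and uniformly positive definite. The periodic correctors $\chi_j$ and the homogenized matrix $A^0$ are defined by
\[
\Div A(e_j+\nabla\chi_j)=0,\qquad \la\chi_j\ra=0,\qquad A^0e_j=\la A(e_j+\nabla\chi_j)\ra.
\]

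The Dirichlet condition is imposed on a relatively open set $\gamma\subset\p\Om$. Given $0<\ell\leqslant1$ and $L\geqslant1$, we call $\gamma$ \emph{$(\ell,L)$-regular} if the following holds for each $x_0\in\p\Om$.
\begin{itemize}
\item[(R1)] The surface measure of $\gamma\cap B(x_0,L\ell)$ is at least $\ell^{d-1}/L$.
\item[(R2)] There is a $C^2$-diffeomorphism $\Phi$ of $B:=B(x_0,\ell/L)$ onto an open set, with the first and second derivatives of $\Phi$ and $\Phi^{-1}$ bounded by $L$, such that
\[
\Phi(B\cap\Om)=\Phi(B)\cap\{y_d>0\},\qquad \Phi(B\cap\gamma)=\Phi(B)\cap(G\times\{0\}).
\]
Here $G\subseteq\R^{d-1}$ is open, possibly empty, and $G+e\subseteq G$ for all $e$ in the cone $\{e_1\geqslant L|(e_2,\ldots,e_{d-1})|\}$. For $d=2$ this cone is $\{e_1\geqslant0\}$.
\end{itemize}
Every fixed non-empty $\gamma$ with Lipschitz boundary is $(1,L)$-regular for some $L$. Small values of $\ell$ describe frequent alternation, which need not be periodic.

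Let $\Wo$ consist of the functions in $W_2^1(\Om)$ with zero trace on $\gamma$. We denote by $\Op_\e$ and $\Op_0$ the self-adjoint operators in $L_2(\Om)$ generated by the forms
\[
\hf_\e[u,v]:=(A^\e\nabla u,\nabla v),\qquad \hf_0[u,v]:=(A^0\nabla u,\nabla v),\qquad u,v\in\Wo.
\]
Both are positive definite, see (\ref{3.1}).

To define the corrector, fix a smooth function $\varphi$ of unit integral, supported in the unit ball and depending only on $(A^0)^{-1}x\cdot x$. Let $S$ be the convolution with $\e^{-d}\varphi(x/\e)$. Put $\rho:=\sqrt d\,\e$. Let $\theta\in C_0^\infty(\Om)$ take values in $[0,1]$, vanish in $\Om_{10\rho}$, equal one in $\Om\setminus\Om_{11\rho}$, and satisfy $|\nabla^k\theta|\leqslant C\e^{-k}$ for $k=1,2$. We set
\[
\mathcal{C}_\e f:=\chi_j^\e\,\theta\,\p_jS\Op_0^{-1}f,\qquad m(h):=h\ln(2+\ell/h).
\]

\begin{theorem}\label{th1}
If $\gamma$ is $(\ell,L)$-regular, then
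\begin{gather}
\|\Op_\e^{-1}-\Op_0^{-1}\|\leqslant C\e\ln(2+\ell/\e),\label{2.1}\\
\|\Op_\e^{-1}-\Op_0^{-1}-\e\mathcal{C}_\e\|_{L_2(\Om)\to W_2^1(\Om)}\leqslant C\big(\e\ln(2+\ell/\e)\big)^{1/2},\label{2.2}
\end{gather}
where $C$ depends only on $\Om$, $A$ and $L$.
\end{theorem}

For a fixed $\gamma$ the right-hand side of (\ref{2.1}) is of order $\e|\ln\e|$. To show that the logarithm is necessary, we take any $\Om$ with
\[
\Om\cap(-3,3)^d=(-3,3)^{d-1}\times(0,3).
\]
For $\ell\leqslant1/4$ we remove from $\p\Om$ those of the windows
\[
\big\{x:\ |x_1-\pi\ell(n+\tfrac12)|\leqslant\tfrac{\pi\ell}{4},\ \ |x_i|\leqslant2\ \text{for}\ 1<i<d,\ \ x_d=0\big\},\qquad n\in\mathbb{Z},
\]
that lie in $\{|x_1|\leqslant2\}$. The remaining set $\gamma_\ell$ is $(\ell,L)$-regular with $L$ independent of $\ell$.

\begin{theorem}\label{th2}
Let $\gamma=\gamma_\ell$ and $A(y)=\operatorname{diag}(1-\frac12\sin2\pi y_d,1,\ldots,1)$. There is $c>0$ such that
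\[
\|\Op_\e^{-1}-\Op_0^{-1}\|\geqslant c\,\e\ln(2+\ell/\e)\qquad\text{whenever}\quad \ell\leqslant1/4,\quad\e\leqslant c\ell.
\]
\end{theorem}

For the remaining results $d=2$, and $\gamma$ is a fixed non-empty finite union of open arcs with disjoint closures. We assume that their end-points $x^{(n)}=(b_n,0)$, $n=1,\ldots,N$, lie on the axis $x_2=0$, and that $\Om$ coincides with $\{x_2>0\}$ near each of them.

We write $(v_1,v_2)^\perp:=(-v_2,v_1)$ and $\nabla^\perp u:=(\nabla u)^\perp$. The dot product of complex vectors is bilinear. Put
\[
a:=\sqrt{\det A^0},\qquad \mu:=\frac{-A^0_{12}+\iu a}{A^0_{22}},\qquad \omega:=(1,\mu),\qquad\text{so that}\quad A^0\omega=\iu a\,\omega^\perp.
\]
In the variable $z_n:=x_1-b_n+\mu x_2$ the form $\hf_0$ becomes $a$ times the Dirichlet integral. Let $F_n(z):=\sqrt z$ if $\gamma$ lies to the right of $x^{(n)}$, and $F_n(z):=\iu\sqrt z$ otherwise, where $0\leqslant\arg z\leqslant\pi$. Fix a smooth function $\vartheta$ with $\vartheta(t)=1$ for $t\le1$ and $\vartheta(t)=0$ for $t\geqslant2$, fix a small $r_0>0$, and put
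\[
s_n:=\vartheta(|z_n|/r_0)\IM F_n(z_n).
\]
These functions lie in the domain of $\Op_0$. By the classical theory of corner singularities \cite[Ch.~4]{Gv} and the local $W_2^2$-estimates, each $u$ in this domain has a unique representation
\begin{equation}\label{2.3}
u=\sum_{n=1}^Nk_n(u)s_n+u_{\rm reg},\qquad \sum_{n=1}^N|k_n(u)|+\|u_{\rm reg}\|_{W_2^2(\Om)}\leqslant C\|\Op_0u\|.
\end{equation}
We define a non-negative operator $\mathcal{K}$ of rank $N$ by
\[
(\mathcal{K}f,f):=\sum_{n=1}^Nk_n(\Op_0^{-1}f)^2.
\]

Next we introduce a constant that depends only on $A$. Let $\chi:=\chi_1+\mu\chi_2$. By Lemma~\ref{lm6.1} below there are complex periodic functions $\psi,\widetilde\chi,\widetilde\psi\in W^1_{2,loc}(\R^2)$ with
\begin{equation}\label{2.4}
A(\omega+\nabla\chi)=\iu a\,\omega^\perp+\nabla^\perp\psi,\qquad
A(\chi\omega+\nabla\widetilde\chi)=\psi\,\omega^\perp+\nabla^\perp\widetilde\psi,
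\end{equation}
and these equations determine $\psi$ uniquely.

We shall use the following standard fact, see \cite[Ch.~I]{OSY}, \cite{AA}. Let $\Pi:=(0,1)\times(0,\infty)$ and let $g\in W^1_{2,loc}(\R^2)$ be periodic. The equation $\Div A\nabla\alpha=0$ in $\{y_2>0\}$ has a unique solution that is $1$-periodic in $y_1$, equals $g$ on $\{y_2=0\}$ and has $\nabla\alpha\in L_2(\Pi)$. Moreover, there are a number $\Lambda_A(g)$ and a constant $c>0$ such that
\begin{equation}\label{2.5}
\E^{cy_2}\big(\alpha-\Lambda_A(g)\big)\in W_2^1(\Pi).
\end{equation}
With $A':=A/\det A$ we set
\begin{equation}\label{2.6}
h_D:=-\Lambda_A(\IM\chi),\qquad h_N:=\frac1a\Lambda_{A'}(\RE\psi),\qquad \varkappa:=\frac a4(h_D-h_N).
\end{equation}

\begin{theorem}\label{th3}
Under the above assumptions,
\begin{equation}\label{2.7}
\big\|\Op_\e^{-1}-\Op_0^{-1}-\varkappa\,\e|\ln\e|\,\mathcal{K}\big\|\leqslant C\e.
\end{equation}
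In particular, $\|\Op_\e^{-1}-\Op_0^{-1}\|=\Odr(\e)$ if and only if $\varkappa=0$. For a laminate $A=\operatorname{diag}(a_1(y_2),a_2(y_2))$ we have
\begin{equation}\label{2.8}
\varkappa=\frac{1}{8\la1/a_2\ra}\int_0^1\!\!\int_0^1\sgn(t-s)\frac{a_1(t)}{a_2(s)}\di s\di t.
\end{equation}
\end{theorem}

For the matrix of Theorem~\ref{th2} this gives $\varkappa=1/(16\pi)$. The effect also occurs in isotropic media, since $\varkappa\neq0$ if $a_1=a_2$ is monotone and non-constant on $(0,1)$.

\begin{theorem}\label{th4}
Under the assumptions of Theorem~\ref{th3}, suppose that the $j$-th eigenvalue $\lambda_j$ of $\Op_0$ is simple, with normalized eigenfunction $\phi_j$. Then the $j$-th eigenvalue of $\Op_\e$ satisfies
\begin{equation}\label{2.9}
\lambda_j(\e)=\lambda_j-\varkappa\,\e|\ln\e|\sum_{n=1}^Nk_n(\phi_j)^2+\Odr(\e),\qquad\e\to+0.
\end{equation}
For $j=1$ all the coefficients $k_n(\phi_1)$ are non-zero.
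\end{theorem}

Systems and non-symmetric matrices are not covered by these results. We also do not compute the leading term when $d\geqslant3$ or when the boundary is curved at a junction point.

\section{Energy of the homogenized solution near the boundary}

In this section and the next, $\gamma$ is $(\ell,L)$-regular and the constants depend only on $\Om$, $A$ and $L$. We fix $f$ with $\|f\|\leqslant1$ and put $u:=\Op_0^{-1}f$. Our aim is Lemma~\ref{lm3.3}.

We first note that
\begin{equation}\label{3.1}
\|\phi\|_{L_2(\p\Om)}^2+\ell^{-1}\|\phi\|_{L_2(\Om_\ell)}^2\leqslant C\ell\|\nabla\phi\|^2,\qquad\phi\in\Wo.
\end{equation}
Indeed, for small $\ell$ we cover $\Om_\ell$, with bounded overlap, by boundary cells that are uniformly bi-Lipschitz images of a cube of side $\ell$. We choose them so that each contains a set $\Om\cap B(x_0,L\ell)$ with $x_0\in\p\Om$. By (R1) the function $\phi$ vanishes on a fixed proportion of the boundary of each cell. The rescaled Poincar\'e and trace inequalities then give (\ref{3.1}). If $\ell$ is not small, we use $\Om$ as the only cell. It follows from (\ref{3.1}) that $\|\phi\|\leqslant C\|\nabla\phi\|$.

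Let $u_D$ solve $-\Div A^0\nabla u_D=f$ with $u_D=0$ on all of $\p\Om$. Then
\begin{equation}\label{3.2}
\|u_D\|_{W_2^2(\Om)}\leqslant C,\qquad \|\nabla u_D\|_{L_2(\Om_h)}^2+h^{-2}\|u_D\|_{L_2(\Om_h)}^2\leqslant Ch,\quad h>0.
\end{equation}
The difference $v:=u-u_D$ satisfies $\Div A^0\nabla v=0$ in $\Om$.

\begin{lemma}\label{lm3.1}
We have $\|\nabla v\|^2\leqslant C\ell$ and
\begin{equation}\label{3.3}
\int_{\Om_\ell}\big(|\nabla u|^2+\ell^{-2}u^2+\ell^2f^2\big)\di x\leqslant C\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the outer normal. Since $v\in\Wo$, Green's formula, (\ref{3.1}) and (\ref{3.2}) give
\[
\hf_0[v,v]=(f,v)-\hf_0[u_D,v]=-\int_{\p\Om}(\nu\cdot A^0\nabla u_D)\,v\di s\leqslant C\ell^{1/2}\|\nabla v\|.
\]
This proves the first bound. The second follows by applying (\ref{3.1}) to $v$ and (\ref{3.2}) with $h=\ell$.
\end{proof}

Below the scale $\ell$ we use a local estimate in the half-space $\R^d_+=\{y=(y',y_d):y_d>0\}$.

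\begin{lemma}\label{lm3.2}
Let $G$ be as in {\rm(R2)}, and let $M$ be a symmetric, bounded, Lipschitz and uniformly positive definite matrix on $\R^d_+$. Suppose that $w$ vanishes on $G\times\{0\}$ and that
\begin{equation}\label{3.4}
\int_{\R^d_+}M\nabla w\cdot\nabla\phi\di y=\int_{\R^d_+}(g\phi+Z\cdot\nabla\phi)\di y
\end{equation}
for all $\phi\in W_2^1(\R^d_+)$ vanishing on $G\times\{0\}$. If $\|w\|_{W_2^1}+\|g\|_{L_2}+\|Z\|_{W_2^1}\leqslant1$, then
\[
\int_{0<y_d<h}|\nabla w|^2\di y\leqslant Ch\ln(2+1/h),\qquad h>0,
\]
where $C$ depends only on $d$, $L$ and the bounds for $M$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm in $L_2(\R^d_+)$, and $\mathfrak{b}[w,\phi]$ is the left-hand side of (\ref{3.4}). For $e\in\R^{d-1}$ put $w_e(y):=w(y'+e,y_d)$. If $e$ lies in the cone of (R2), then $w_e$ vanishes on $G\times\{0\}$, so $w_e-w$ is admissible in (\ref{3.4}). By the symmetry of $M$,
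\begin{align*}
\mathfrak{b}[w_e-w,w_e-w]&=\mathfrak{b}[w_e,w_e]-\mathfrak{b}[w,w]-2\mathfrak{b}[w,w_e-w]\\
&=\int_{\R^d_+}\big((M_{-e}-M)\nabla w\cdot\nabla w-2g(w_e-w)-2(Z_{-e}-Z)\cdot\nabla w\big)\di y,
\end{align*}
which is at most $C|e|$. Every $e\in\R^{d-1}$ is a difference of two vectors in the cone of length at most $C|e|$. Hence
\begin{equation}\label{3.5}
\|H\|\leqslant C,\qquad\|H_e-H\|^2\leqslant C|e|,\quad e\in\R^{d-1},
\end{equation}
holds for $H=\nabla w$. It then also holds for $H=J:=M\nabla w-Z$.

We take the Fourier transform in $y'$. Let $H_{(k)}$ be the part of $H$ with frequencies $2^{k-1}<|\xi|\leqslant2^k$ for $k\geqslant1$, and with $|\xi|\leqslant1$ for $k=0$. Averaging (\ref{3.5}) over $|e|\leqslant2^{-k}$ gives $\|H_{(k)}\|^2\leqslant C2^{-k}$.

Now consider $W:=(\nabla'w,J_d)$, where primes refer to the tangential variables. Since $\Div J=-g$,
\[
\p_dW=(\nabla'\p_dw,\ -\Div'J'-g).
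\]
Therefore $\|W_{(k)}\|\leqslant C2^{-k/2}$ and $\|\p_dW_{(k)}\|\leqslant C2^{k/2}$, and
\[
\sup_{y_d>0}\|W_{(k)}(\cdot,y_d)\|_{L_2(\R^{d-1})}^2\leqslant2\|W_{(k)}\|\,\|\p_dW_{(k)}\|\leqslant C.
\]
The functions $W_{(k)}$ are orthogonal on each hyperplane $y_d=\mathrm{const}$, so
\[
\int_{0<y_d<h}|W|^2\di y\leqslant C\sum_{k\geqslant0}\min\{h,2^{-k}\}\leqslant Ch\ln(2+1/h).
\]
Finally, $|\nabla w|\leqslant C(|W|+|Z|)$, and the integral of $|Z|^2$ over the same strip is at most $Ch$.
\end{proof}

\begin{lemma}\label{lm3.3}
For all $h>0$,
\[
\|\nabla u\|_{L_2(\Om_h)}^2+\|\nabla v\|_{L_2(\Om_h)}^2\leqslant Cm(h).
\]
\end{lemma}

\begin{proof}
By (\ref{3.2}) it suffices to estimate $\nabla u$. For $h\geqslant\ell/(4L)$ the bound follows from (\ref{3.2}) and Lemma~\ref{lm3.1}. Let $h<\ell/(4L)$.

Take a ball $B$ as in (R2), and a cut-off function $\zeta\in C_0^\infty(\frac34B)$ that equals one on $\frac12B$ and satisfies $|\nabla^k\zeta|\leqslant C\ell^{-k}$. If $\phi$ vanishes on $\gamma\cap B$, then
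\[
(A^0\nabla(\zeta u),\nabla\phi)=(\zeta f-A^0\nabla u\cdot\nabla\zeta,\phi)+(uA^0\nabla\zeta,\nabla\phi).
\]
We apply $\Phi$ and dilate by $1/\ell$. Outside the support of the transformed function $\zeta u$ we continue the coefficient matrix to the identity by means of a second cut-off. The result is an identity of the form (\ref{3.4}) with uniform bounds for $M$. Lemma~\ref{lm3.2}, written in the original variables, yields
\[
\int_{\Om_h\cap\frac12B}|\nabla u|^2\di x\leqslant C\frac h\ell\ln\Big(2+\frac\ell h\Big)\int_{\Om\cap B}\big(|\nabla u|^2+\ell^{-2}u^2+\ell^2f^2\big)\di x.
\]
We cover $\Om_h$ by balls $\frac12B$ such that the balls $B$ have bounded overlap, sum these inequalities, and use (\ref{3.3}).
\end{proof}

\section{Rate of convergence of the resolvent}

Here we prove Theorem~\ref{th1}. The vector fields $q_j:=A(e_j+\nabla\chi_j)-A^0e_j$ are divergence free and have zero mean. Hence there are skew-symmetric periodic matrices $\sigma_j\in W^1_{2,loc}$ with
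\[
(q_j)_i=\p_k(\sigma_j)_{ik},\qquad\la\sigma_j\ra=0.
\]
We put $M_j:=\chi_jA-\sigma_j$.

\begin{lemma}\label{lm4.1}
For $p\in C_0^\infty(\Om;\R^d)$ and $\phi\in W_2^1(\Om)$,
\[
\big(A^\e\nabla(\e\chi_j^\e p_j),\nabla\phi\big)=\big((A^0-A^\e)p+\e M_j^\e\nabla p_j,\nabla\phi\big).
\]
\end{lemma}

\begin{proof}
We have $A^\e\nabla(\e\chi_j^\e p_j)=(A^0-A^\e)p+q_j^\e p_j+\e\chi_j^\e A^\e\nabla p_j$. The field $q_j^\e p_j+\e\sigma_j^\e\nabla p_j$ has the components $\p_k(\e(\sigma_j^\e)_{ik}p_j)$. It is divergence free and compactly supported, and so it is orthogonal to $\nabla\phi$.
\end{proof}

For a bounded function $\phi$ let $\phi^*(x):=\sup_{|x'-x|\leqslant\rho}|\phi(x')|$. If $b\in L_{1,loc}$ is periodic, then summation over the cubes $\e(n+[0,1)^d)$, $n\in\mathbb{Z}^d$, gives
\begin{equation}\label{4.1}
\int|b^\e\phi|\di x\leqslant\la|b|\ra\int\phi^*\di x,\qquad
\Big|\int(b^\e-\la b\ra)\phi\di x\Big|\leqslant C\e\la|b|\ra\int(\nabla\phi)^*\di x,
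\end{equation}
where in the second inequality $\phi\in C_0^1(\R^d)$.

\begin{proof}[Proof of Theorem~\ref{th1}]
We keep $f$, $u$, $u_D$ and $v$ from Section~3 and put
\[
u_\e:=\Op_\e^{-1}f,\qquad p:=\theta\nabla Su,\qquad w:=u+\e\chi_j^\e p_j\in\Wo.
\]

We first estimate $p$ and its derivatives. For $\delta(x)\geqslant8\rho$ let $P(x)$ be the sum of the quadratic means of $|\nabla v|$ over $B(x,\delta(x)/2)$ and of $|\nabla u_D|$ over $B(x,2\rho)$. Let $Q(x)$ be the quadratic mean of $|\nabla^2u_D|$ over $B(x,2\rho)$. Elsewhere we set $P=Q=0$. By the mean value property, $Sv=v$ where $\delta>\e$. The interior estimates for $v$, together with the fact that $\delta$ is of order $\e$ on the support of $\nabla\theta$, give
\begin{equation}\label{4.2}
p^*\leqslant CP,\qquad(\nabla p)^*\leqslant C\Big(\frac P\delta+Q\Big),\qquad(\nabla^2p)^*\leqslant C\Big(\frac P{\delta^2}+\frac Q\e\Big).
\end{equation}
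Also $|\nabla Su|\leqslant CP$ on the support of $\theta$. By Fubini's theorem, (\ref{3.2}) and Lemma~\ref{lm3.3},
\begin{equation}\label{4.3}
\|P\|+\|Q\|\leqslant C,\qquad\|P\|_{L_2(\Om_h)}^2\leqslant Cm(h).
\end{equation}
Since $m(2^k\e)\leqslant2^km(\e)$, a dyadic decomposition in $\delta$ shows that
\begin{equation}\label{4.4}
\e^2\|P/\delta\|^2\leqslant C\sum_{k\geqslant0}4^{-k}m(2^k\e)\leqslant Cm(\e).
\end{equation}
Further, $\nabla u-p=R_0+R_1$ with $R_0:=(1-\theta)\nabla u$ and $R_1:=\theta(\nabla u_D-S\nabla u_D)$. The field $R_0$ vanishes outside $\Om_{11\rho}$, and
\begin{equation}\label{4.5}
\|R_0\|^2\leqslant Cm(\e),\qquad\|R_1\|\leqslant C\e.
\end{equation}

By Lemma~\ref{lm4.1}, for $\phi\in\Wo$,
\begin{equation}\label{4.6}
\hf_\e[w-u_\e,\phi]=(R,\nabla\phi),\qquad R:=(A^\e-A^0)(R_0+R_1)+\e M_j^\e\nabla p_j.
\end{equation}
The bounds (\ref{4.1})--(\ref{4.5}) give $\|R\|^2\leqslant Cm(\e)$. Taking $\phi=w-u_\e$ we obtain (\ref{2.2}). Expanding $\nabla w$ and using the same bounds, we also get
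\begin{equation}\label{4.7}
\|\nabla u_\e-(e_l+\nabla\chi_l)^\e p_l\|^2\leqslant Cm(\e).
\end{equation}

The operator $\Op_\e^{-1}-\Op_0^{-1}$ is self-adjoint, so for (\ref{2.1}) it is enough to bound $(u_\e-u,f)$. We have $\|w-u\|\leqslant C\e$, and (\ref{4.6}) with $\phi=u_\e$ reads $(w-u_\e,f)=(R,\nabla u_\e)$. In view of (\ref{4.7}),
\[
(u_\e-u,f)=-\big(R,(e_l+\nabla\chi_l)^\e p_l\big)+\Odr(m(\e)).
\]
The contribution of $R_0$ to the scalar product is at most $C\|R_0\|\,\|P\|_{L_2(\Om_{12\rho})}\leqslant Cm(\e)$. That of $R_1$ is at most $C\e$. What remains is
\[
\e\int_\Om b_{ljk}^\e\,p_l\,\p_kp_j\di x,\qquad b_{ljk}:=(e_l+\nabla\chi_l)\cdot M_je_k\in L_{1,loc}.
\]
By (\ref{4.1})--(\ref{4.4}), replacing $b_{ljk}^\e$ by its mean changes this quantity by at most
\[
C\e^2\int\Big(\big((\nabla p)^*\big)^2+p^*(\nabla^2p)^*\Big)\di x\leqslant C\big(\e^2\|P/\delta\|^2+\e^2\|Q\|^2+\e\|P\|\|Q\|\big)\leqslant Cm(\e).
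\]
The symmetry of $A$, the skew-symmetry of $\sigma_j$ and an integration by parts give
\[
\la b_{ljk}\ra=\la\chi_j(q_l)_k-\chi_l(q_j)_k\ra.
\]
This expression is antisymmetric in $l$ and $j$. Since $p=\theta\nabla Su$, it follows that
\[
\la b_{ljk}\ra\,p_l\,\p_kp_j=\theta^2\la b_{ljk}\ra\,\p_j\big(\p_lSu\;\p_kSu\big).
\]
We integrate by parts once more and find
\[
\e\Big|\int_\Om\la b_{ljk}\ra\,p_l\,\p_kp_j\di x\Big|\leqslant C\e\int_\Om|\nabla\theta|P^2\di x\leqslant Cm(\e).
\]
This proves (\ref{2.1}).
\end{proof}

\begin{remark}\label{rm4.1}
Suppose that $u=\Op_0^{-1}f$ happens to satisfy $\|u\|_{W_2^2(\Om)}\leqslant1$. Then the same proof applies with $u$ in place of $u_D$, with $v=0$, and with $h$ in place of $m(h)$. It gives
\[
|(u_\e-u,f)|\leqslant C\e,\qquad\|\nabla u_\e-(e_l+\nabla\chi_l)^\e p_l\|\leqslant C\e^{1/2},
\]
where $p^*\leqslant CP$ and $\|P\|_{L_2(\Om_h)}^2\leqslant Ch$. For $d=2$ the Sobolev embedding also gives $\|P\|_{L_4(\Om)}\leqslant C$.
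\end{remark}

\section{Optimality of the rate}

This section contains the proof of Theorem~\ref{th2}. For $z=\xi_1+\iu\xi_2$, $\xi_2>0$, we use the function
\[
Y(\xi):=\RE\ln\Big(\sin z+\sqrt{\sin^2z-\tfrac12}\Big)+\tfrac12\ln2,
\]
with the branch of the root for which $Y-\xi_2$ is bounded, see \cite{Ga} and \cite[Sec.~3]{BC}. It is harmonic and $\pi$-periodic in $\xi_1$. On the axis $\xi_2=0$ it vanishes for $|\xi_1-\pi n|<\pi/4$, $n\in\mathbb{Z}$, and satisfies the Neumann condition on the complementary intervals. Differentiation gives
\begin{equation}\label{5.1}
\frac{\p Y}{\p\xi_2}+\iu\frac{\p Y}{\p\xi_1}=\frac{1+\E^{2\iu z}}{\sqrt{1+\E^{4\iu z}}}=\sum_{n\geqslant0}c_n\E^{2\iu nz},\qquad c_{2k}=c_{2k+1}=\binom{-1/2}{k}.
\end{equation}
Let $\varrho(\xi)$ be the minimum of $1$ and the distance from $\xi$ to the points $(\pi n\pm\pi/4,0)$. By (\ref{5.1}),
\begin{equation}\label{5.2}
|\nabla Y|\leqslant C\varrho^{-1/2},\qquad|\nabla^{j+1}Y|\leqslant C\varrho^{-1/2-j}\E^{-2\xi_2},\quad j=1,2.
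\end{equation}

Fix $\zeta_0\in C_0^\infty(-1,1)$ equal to one on $[-\frac12,\frac12]$, and define
\[
u(x):=\ell\,Y\Big(\frac{x_1}\ell,\frac{x_d}\ell\Big)\prod_{i=1}^d\zeta_0(x_i),\qquad I(t):=\int_{\R^{d-1}}|\p_1u(x',t)|^2\di x'.
\]

\begin{lemma}\label{lm5.1}
Uniformly in $\ell\leqslant1/4$,
\[
|I'(t)|\leqslant\frac Ct,\quad|I''(t)|\leqslant\frac C{t^2}\quad(0<t\leqslant1),\qquad I(t)\geqslant c\ln\frac\ell t\quad(0<t\leqslant\ell).
\]
\end{lemma}

\begin{proof}
By (\ref{5.2}), for $j=1,2$,
\[
|I^{(j)}(t)|\leqslant C\int_0^\pi\big(\varrho^{-1}+\ell^{-j}\varrho^{-1-j}\E^{-2\xi_2}\big)\Big|_{\xi_2=t/\ell}\di\xi_1
\leqslant C\Big(\ln\Big(2+\frac\ell t\Big)+\frac{\E^{-2t/\ell}}{\ell^{j}}+\frac1{t^j}\Big),
\]
and the right-hand side is at most $Ct^{-j}$. For the lower bound, note that $[-\frac12,\frac12]$ contains at least $c/\ell$ periods of length $\pi\ell$, and that $c_n^2\geqslant c/n$. Parseval's identity and (\ref{5.1}) give
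\[
I(t)\geqslant c\sum_{n\geqslant1}c_n^2\E^{-4nt/\ell}\geqslant c\ln\frac\ell t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The columns of $A$ are divergence free. Hence $\chi_j=0$ and $A^0$ is the identity matrix. The function $u$ belongs to the domain of $\Op_0$. Since $Y$ is harmonic, (\ref{5.2}) shows that $f:=\Op_0u$ is bounded in $L_2(\Om)$ uniformly in $\ell$. By the variational principle,
\begin{equation}\label{5.3}
\big((\Op_\e^{-1}-\Op_0^{-1})f,f\big)\geqslant2(f,u)-\hf_\e[u,u]-(f,u)=\frac12\int_0^1I(t)\sin\frac{2\pi t}\e\di t.
\end{equation}
The function $I$ vanishes near $t=1$ and grows at most logarithmically as $t\to0$. Integrating by parts, and doing so a second time on $(\e,1)$, we find that the last integral equals
\[
\frac\e{2\pi}\Big(I(\e)-\int_0^\e\Big(1-\cos\frac{2\pi t}\e\Big)I'(t)\di t-\frac\e{2\pi}\int_\e^1I''(t)\sin\frac{2\pi t}\e\di t\Big).
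\]
By Lemma~\ref{lm5.1} the second and the third terms in the bracket are bounded. So (\ref{5.3}) is at least $c\,\e(\ln(\ell/\e)-C)$, and the theorem follows.
\end{proof}

\section{Asymptotics of the resolvent and of the eigenvalues}

We now prove Theorems~\ref{th3} and~\ref{th4}. The constants may depend on $\Om$, $A$ and $\gamma$. We start with the cell problems.

\begin{lemma}\label{lm6.1}
The equations (\ref{2.4}) have periodic solutions $\psi$, $\widetilde\chi$, $\widetilde\psi$, and $\psi$ is unique.
\end{lemma}

\begin{proof}
A periodic divergence free field with zero mean has a periodic stream function. Hence the first equation determines $\psi$ up to an additive constant. We choose a periodic $\widetilde\chi$ such that
\[
W:=A(\chi\omega+\nabla\widetilde\chi)-\psi\,\omega^\perp
\]
is divergence free. Its gradient is unique and does not depend on the constant in $\psi$. By the symmetry of $A$ and the first equation in (\ref{2.4}),
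\begin{align*}
\la W\ra\cdot\omega=\la W\cdot(\omega+\nabla\chi)\ra&=\big\la(\chi\omega+\nabla\widetilde\chi)\cdot(\iu a\,\omega^\perp+\nabla^\perp\psi)\big\ra-\la\psi\,\omega^\perp\cdot\nabla\chi\ra\\
&=-\la\omega^\perp\cdot\nabla(\chi\psi)\ra=0.
\end{align*}
Thus $\la W\ra$ is a multiple of $\omega^\perp$, and exactly one choice of the constant in $\psi$ gives $\la W\ra=0$. This is the condition for the existence of $\widetilde\psi$.
\end{proof}

We also need two real boundary layer pairs $(\alpha_D,\beta_D)$ and $(\alpha_N,\beta_N)$. They are $1$-periodic in $y_1$, decay exponentially in the sense of (\ref{2.5}), and satisfy
\begin{equation}\label{6.1}
\begin{gathered}
A\nabla\alpha_D=\nabla^\perp\beta_D,\qquad A\nabla\alpha_N=\nabla^\perp\beta_N\qquad\text{for } y_2>0,\\
\alpha_D=-\IM\chi-h_D,\qquad\beta_N=ah_N-\RE\psi\qquad\text{for } y_2=0.
\end{gathered}
\end{equation}
By (\ref{2.5}) and (\ref{2.6}) there are decaying solutions of $\Div A\nabla\alpha_D=0$ and $\Div A'\nabla\beta_N=0$ with these boundary values. Their fluxes through the cross-sections of $\Pi$ are constant, and hence zero. Since $A^{-1}\nabla^\perp\beta=(A'\nabla\beta)^\perp$, the conjugate functions $\beta_D$ and $\alpha_N$ exist and are periodic in $y_1$. Their gradients decay exponentially, so they themselves do after a suitable choice of constants.

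Put $g_n:=\Op_0s_n$. We shall construct an approximation to $\Op_\e^{-1}g_n$. Fix $n$, drop it from the notation, and let
\[
r:=|z|,\qquad\varrho:=r+\e,\qquad\zeta:=\vartheta(r/r_0),\qquad\widetilde s:=\zeta\IM F'(z).
\]
Let $\widetilde g:=-\Div A^0\nabla\widetilde s$ in $\Om$. This function is smooth and supported in $\{r_0\leqslant r\leqslant2r_0\}$. We take $r_0$ so small that the sets $\Om\cap\{|z_n|\leqslant4r_0\}$ are disjoint and $\delta=x_2$ on them. We may assume that $\e$ is small compared with $r_0$. Let $\varsigma:=1$ if $\gamma$ lies to the right of the junction point, and $\varsigma:=-1$ otherwise. We set
\[
t_\e:=\varsigma\,\frac{h_N-h_D}\pi\,|\ln\e|,\qquad
\Theta:=\e^2\varrho^{-5/2}+\e\varrho^{-3/2}\,\E^{-cx_2/\e}\ln\frac{2\varrho}\e,
\]
where $c>0$ is a common decay rate of the boundary layers.

The correctors and their gradients are controlled in $L_2$ on the periodicity cells, so we use the following notation. We write $T\prec H$ if
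\[
\|T\|_{L_2(\square\cap\Om)}\leqslant C\e\inf_\square H
\]
for every square $\square=\e(k+[0,1)^2)$, $k\in\mathbb{Z}^2$. If $T_1\prec H_1$ and $T_2\prec H_2$, then $|(T_1,T_2)|\leqslant C\int H_1H_2\di x$, the integral being taken over the squares on which $T_1$ is non-zero.

\begin{lemma}\label{lm6.2}
There are $w\in\Wo$ and a vector field $T$, both supported in $\{r\leqslant2r_0\}$, such that
\begin{gather}
\hf_\e[w,\phi]=(g+\e t_\e\widetilde g,\phi)+(T,\nabla\phi),\qquad\phi\in\Wo,\label{6.2}\\
\|w-s-\e t_\e\widetilde s\|\leqslant C\e,\qquad\nabla w\prec\varrho^{-1/2},\qquad T\prec\Theta+\e+\E^{-cx_2/\e}.\label{6.3}
\end{gather}
\end{lemma}

\begin{proof}
The functions $F$ and $F'$ are real on the Dirichlet side of the junction point and purely imaginary on the Neumann side. Let
\[
\tau(z):=\varsigma\,\frac{h_N-h_D}\pi\ln\frac z\e+\iu h_+,
\]
where $h_+:=h_D$ for $\varsigma=1$ and $h_+:=h_N$ for $\varsigma=-1$. Then $\IM\tau=h_D$ on the Dirichlet side and $\IM\tau=h_N$ on the Neumann side. The difference $\tau-t_\e$ does not depend on $\e$. We put $\mathcal{F}:=F+\e\tau F'$. In the region $\e\leqslant r\leqslant2r_0$, where all the following estimates are made,
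\begin{equation}\label{6.4}
|\mathcal{F}^{(j)}|\leqslant C\varrho^{1/2-j},\qquad|(\tau F')^{(j)}|\leqslant C\varrho^{-1/2-j}\ln\frac{2\varrho}\e,\qquad0\leqslant j\leqslant3.
\end{equation}

We define an approximate solution and an approximate stream function by
\[
U:=\IM\big(\mathcal{F}+\e\chi^\e\mathcal{F}'+\e^2\widetilde\chi^\e\mathcal{F}''\big),\qquad
V:=\IM\big(\iu a\mathcal{F}+\e\psi^\e\mathcal{F}'+\e^2\widetilde\psi^\e\mathcal{F}''\big).
\]
Since $\nabla z=\omega$, the equations (\ref{2.4}) give
\begin{equation}\label{6.5}
A^\e\nabla U-\nabla^\perp V=\e^2\IM\Big(\big(\widetilde\chi A\omega-\widetilde\psi\,\omega^\perp\big)^\e\mathcal{F}'''\Big)\prec\e^2\varrho^{-5/2}.
\end{equation}
The second order parts of $U$ and $V$ are
\[
U_2:=\e^2\IM\big(\chi^\e(\tau F')'+\widetilde\chi^\e\mathcal{F}''\big),\qquad
V_2:=\e^2\IM\big(\psi^\e(\tau F')'+\widetilde\psi^\e\mathcal{F}''\big).
\]
We cut them off near the boundary and add the boundary layers:
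\begin{align*}
\widehat U&:=U-\vartheta(x_2/\e)U_2+\e\big(\alpha_D^\e\RE F'+\alpha_N^\e\IM F'\big),\\
\widehat V&:=V-\vartheta(x_2/\e)V_2+\e\big(\beta_D^\e\RE F'+\beta_N^\e\IM F'\big).
\end{align*}
By (\ref{6.1}),
\begin{align*}
\widehat U&=\e F'\,\big(h_D+\IM\chi+\alpha_D\big)^\e=0&&\text{on the Dirichlet side},\\
\widehat V&=\e\IM F'\,\big(-ah_N+\RE\psi+\beta_N\big)^\e=0&&\text{on the Neumann side}.
\end{align*}
In $A^\e\nabla\widehat U-\nabla^\perp\widehat V$ the terms with gradients of the boundary layers cancel by (\ref{6.1}). The remaining boundary layer terms are $\prec\e\varrho^{-3/2}\E^{-cx_2/\e}$. By (\ref{6.4}), the gradients of $\vartheta(x_2/\e)U_2$ and $\vartheta(x_2/\e)V_2$ are dominated by the second term of $\Theta$. Together with (\ref{6.5}) this gives
\begin{equation}\label{6.6}
A^\e\nabla\widehat U-\nabla^\perp\widehat V\prec\Theta,\qquad \widehat U,\widehat V\prec\varrho^{1/2},\qquad\nabla\widehat U\prec\varrho^{-1/2}.
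\end{equation}

Let $\eta:=1-\vartheta(r/\e)$. For $\phi\in\Wo$ we have $(\nabla^\perp(\zeta\eta\widehat V),\nabla\phi)=0$. This follows by a partition of unity, because $\zeta\eta\widehat V$ vanishes near the junction point and on the Neumann side, while $\phi$ vanishes on the Dirichlet side. Therefore
\begin{equation}\label{6.7}
\begin{aligned}
\hf_\e[\zeta\eta\widehat U,\phi]={}&\big(\zeta\eta(A^\e\nabla\widehat U-\nabla^\perp\widehat V)+\widehat UA^\e\nabla\eta-\widehat V\nabla^\perp\eta,\nabla\phi\big)\\
&+\big(\widehat UA^\e\nabla\zeta-\widehat V\nabla^\perp\zeta,\nabla\phi\big).
\end{aligned}
\end{equation}
The field in the first line is $\prec\Theta$. This follows from (\ref{6.6}), since $\Theta$ is of order $\e^{-1/2}$ on the support of $\nabla\eta$.

To treat the second line, put $\mathcal{F}_0:=F+\e t_\e F'$. Then
\begin{equation}\label{6.8}
\widehat U-\IM\mathcal{F}_0,\quad\widehat V-a\RE\mathcal{F}_0\ \prec\ \e\varrho^{-1/2}(1+|\ln\varrho|),
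\end{equation}
and the right-hand side is $\Odr(\e)$ on the support of $\nabla\zeta$. We define
\[
p:=\big(1-\vartheta(x_2/\e)\big)\IM\mathcal{F}_0\,\nabla\zeta,\qquad w:=\zeta\eta\widehat U+\e\chi_j^\e p_j.
\]
Both $p-\IM\mathcal{F}_0\nabla\zeta$ and $\e\nabla p$ are bounded pointwise by $C(\e+\E^{-cx_2/\e})$. Hence (\ref{6.7}), (\ref{6.8}) and Lemma~\ref{lm4.1} yield
\[
\hf_\e[w,\phi]=(J+T,\nabla\phi),\qquad J:=\IM\mathcal{F}_0\,A^0\nabla\zeta-a\RE\mathcal{F}_0\,\nabla^\perp\zeta,
\]
with $T$ as in (\ref{6.3}).

The field $J$ is smooth and equals $A^0\nabla(\zeta\IM\mathcal{F}_0)-a\nabla^\perp(\zeta\RE\mathcal{F}_0)$. Thus $-\Div J=g+\e t_\e\widetilde g$. Its normal component vanishes on the Neumann side, because there $\RE\mathcal{F}_0=0$ and $(A^0\nabla\zeta)_2=0$. This proves (\ref{6.2}).

The bound for $\nabla w$ follows from (\ref{6.6}). The first bound in (\ref{6.3}) follows from (\ref{6.8}), since $s+\e t_\e\widetilde s=\zeta\IM\mathcal{F}_0$ and $\|(1-\eta)\IM\mathcal{F}_0\|\leqslant C\e^{3/2}|\ln\e|$.
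\end{proof}

\begin{lemma}\label{lm6.3}
For each $f\in L_2(\Om)$ we have $|(T,\nabla\Op_\e^{-1}f)|\leqslant C\e\|f\|$.
\end{lemma}

\begin{proof}
The substitution $x=x^{(n)}+\e y$ turns $\Theta$ into $\e^{-1/2}$ times a fixed function of $y$. This shows that, on the upper half-plane,
\begin{equation}\label{6.9}
\|\Theta\|_{L_2}\leqslant C\e^{1/2},\qquad\|\Theta\|_{L_{4/3}}\leqslant C\e,\qquad\|\Theta\varrho^{-1/2}\|_{L_1}\leqslant C\e.
\end{equation}
In particular $\|T\|\leqslant C\e^{1/2}$. So we may change $\nabla\Op_\e^{-1}f$ by any field of norm $\Odr(\e^{1/2})\|f\|$. By (\ref{2.3}) it suffices to consider two cases.

Let $f=g_k$. By (\ref{6.2}) for the $k$-th junction point, $\|\nabla(\Op_\e^{-1}g_k-w_k)\|\leqslant C\e^{1/2}$. For $k\neq n$ the supports of $T$ and $w_k$ are disjoint. For $k=n$, (\ref{6.3}) and (\ref{6.9}) give
\[
|(T,\nabla w)|\leqslant C\int_{\Om\cap\{r<3r_0\}}\big(\Theta+\e+\E^{-cx_2/\e}\big)\varrho^{-1/2}\di x\leqslant C\e.
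\]

Now let $\|\Op_0^{-1}f\|_{W_2^2(\Om)}\leqslant1$. By Remark~\ref{rm4.1} we may replace $\nabla\Op_\e^{-1}f$ by a field that is $\prec P$. Then
\[
\int_{\Om\cap\{r<3r_0\}}\big(\Theta+\e+\E^{-cx_2/\e}\big)P\di x\leqslant C\e\|P\|_{L_4(\Om)}+C\e^{1/2}\Big(\int_\Om\E^{-c\delta/\e}P^2\di x\Big)^{1/2}\leqslant C\e,
\]
where we used (\ref{6.9}) and $\|P\|_{L_2(\Om_h)}^2\leqslant Ch$.
\end{proof}

\begin{lemma}\label{lm6.4}
For each $u$ in the domain of $\Op_0$,
\[
(\widetilde s,\Op_0u)-(\widetilde g,u)=-\varsigma\,\frac{\pi a}4\,k_n(u).
\]
\end{lemma}

\begin{proof}
Away from the junction point, $\widetilde s$ satisfies the same boundary conditions as $u$. By Green's formula in the variable $z=r\E^{\iu\beta}$, the left-hand side equals
\[
\lim_{r\to0}\ a\int_0^\pi(\widetilde s\,\p_ru-u\,\p_r\widetilde s)\,r\di\beta.
\]
The regular part of $u$ contributes nothing. Indeed, $\nabla u_{\rm reg}\in L_8(\Om)$ and $u_{\rm reg}(x^{(n)})=0$. So $u_{\rm reg}=\Odr(r^{3/4})$, and the $L_2$-norm of $\nabla u_{\rm reg}$ on the arc $|z|=r$ tends to zero along a sequence of radii.

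For $\varsigma=1$ and small $r$ we have $s=r^{1/2}\sin\frac\beta2$ and $\widetilde s=-\frac12r^{-1/2}\sin\frac\beta2$. With $u=s$ the integral is then $-\pi/4$. For $\varsigma=-1$ we have $s=r^{1/2}\cos\frac\beta2$ and $\widetilde s=\frac12r^{-1/2}\cos\frac\beta2$, and the integral is $\pi/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\|f\|\leqslant1$, $u:=\Op_0^{-1}f$ and $u_\e:=\Op_\e^{-1}f$. We take $\phi=u_\e$ in (\ref{6.2}), so that its left-hand side becomes $(w,f)$. By (\ref{6.3}) and Lemma~\ref{lm6.3},
\[
(s,f)+\e t_\e(\widetilde s,f)=(g,u_\e)+\e t_\e(\widetilde g,u_\e)+\Odr(\e).
\]
Here $(s,f)=(g,u)$. By Theorem~\ref{th1} we may replace $(\widetilde g,u_\e)$ by $(\widetilde g,u)$, at the cost of $\Odr(\e^2\ln^2\e)$. Lemma~\ref{lm6.4} and (\ref{2.6}) now give
\[
(g_n,u_\e-u)=-\varsigma\,\frac{\pi a}4\,\e t_\e\,k_n(u)+\Odr(\e)=\varkappa\,\e|\ln\e|\,k_n(u)+\Odr(\e).
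\]
Denote by $\mathcal{E}$ the self-adjoint operator under the norm in (\ref{2.7}). Since $(g_n,\mathcal{K}f)=k_n(u)$, we have shown that $\|\mathcal{E}g_n\|\leqslant C\e$ for each $n$.

By (\ref{2.3}) we can write $f=\sum_nk_n(u)g_n+f_{\rm reg}$ with $f_{\rm reg}:=\Op_0u_{\rm reg}$. We have $\mathcal{K}f_{\rm reg}=0$, so Remark~\ref{rm4.1} gives $|(\mathcal{E}f_{\rm reg},f_{\rm reg})|\leqslant C\e$. Hence $|(\mathcal{E}f,f)|\leqslant C\e$, which is (\ref{2.7}). The criterion follows because $\mathcal{K}\neq0$.

For a laminate all the cell functions depend only on $y_2$, and $\Lambda_A$ and $\Lambda_{A'}$ return their values at $y_2=0$. We have
\[
A^0_{11}=\la a_1\ra,\qquad A^0_{22}=\la1/a_2\ra^{-1},\qquad\chi_1=0,\qquad\chi_2'=\frac{A^0_{22}}{a_2}-1,\qquad\psi'=\la a_1\ra-a_1.
\]
The mean of the first component of the second equation in (\ref{2.4}) gives $\la\psi\ra=-\la a_1\chi_2\ra$. Therefore
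\[
\psi(0)=\la\psi\ra+\int_0^1\Big(t-\frac12\Big)\psi'(t)\di t=-\int_0^1a_1(t)\Big(\chi_2(t)+t-\frac12\Big)\di t.
\]
Since $a\IM\mu=\la a_1\ra$, we obtain
\[
4\varkappa=-\la a_1\ra\chi_2(0)-\psi(0)=\int_0^1a_1(t)\Big(A^0_{22}\int_0^t\frac{\mathrm{d}s}{a_2(s)}-\frac12\Big)\di t,
\]
and this is (\ref{2.8}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
The number $\lambda_j^{-1}$ is a simple isolated eigenvalue of $\Op_0^{-1}$. First order perturbation theory and (\ref{2.7}) give
\begin{align*}
\lambda_j(\e)^{-1}&=\lambda_j^{-1}+\big((\Op_\e^{-1}-\Op_0^{-1})\phi_j,\phi_j\big)+\Odr(\e^2\ln^2\e)\\
&=\lambda_j^{-1}+\varkappa\,\e|\ln\e|\,\lambda_j^{-2}\sum_{n=1}^Nk_n(\phi_j)^2+\Odr(\e).
\end{align*}
This is equivalent to (\ref{2.9}).

Let $j=1$ and choose $\phi_1>0$ in $\Om$. By Hopf's lemma, $\phi_1$ is positive on the Neumann side of $x^{(n)}$ and has a non-zero conormal derivative on the Dirichlet side. Hence $\phi_1\geqslant c\IM F_n(z_n)$ on the arc $|z_n|=r_0$ for some $c>0$. Since $\phi_1$ is a supersolution, the weak maximum principle for the mixed problem extends this inequality to $|z_n|<r_0$. The regular part of $\phi_1$ is $\Odr(|z_n|^{3/4})$, and so $k_n(\phi_1)\geqslant c>0$.
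\end{proof}

\begin{thebibliography}{MNP}

\bibitem[AA]{AA} G. Allaire, M. Amar 1999 Boundary layer tails in periodic homogenization \textit{ESAIM Control Optim. Calc. Var.} 4 209-243

\bibitem[BS]{BS} M.Sh. Birman, T.A. Suslina 2004 Second order periodic differential operators. Threshold properties and homogenization \textit{St. Petersburg Math. J.} 15 639-714

\bibitem[BC]{BC} D. Borisov, G. Cardone 2009 Homogenization of the planar waveguide with frequently alternating boundary conditions \textit{J. Phys. A} 42 365205

\bibitem[C]{C} G.A. Chechkin 1994 Averaging of boundary value problems with singular perturbation of the boundary conditions \textit{Russian Acad. Sci. Sb. Math.} 79 191-220

\bibitem[DL]{DL} A. Damlamian, Li Ta-Tsien 1987 Boundary homogenization for elliptic problems \textit{J. Math. Pures Appl.} 66 351-361

\bibitem[Ga]{Ga} R.R. Gadyl'shin 1999 On the eigenvalue asymptotics for periodically clamped membranes \textit{St. Petersburg Math. J.} 10 1-14

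\bibitem[Gr]{Gr} G. Griso 2006 Interior error estimate for periodic homogenization \textit{Anal. Appl.} 4 61-79

\bibitem[Gv]{Gv} P. Grisvard 1985 \textit{Elliptic problems in nonsmooth domains} (Boston: Pitman)

\bibitem[KLS]{KLS} C.E. Kenig, F. Lin, Z. Shen 2012 Convergence rates in $L^2$ for elliptic homogenization problems \textit{Arch. Ration. Mech. Anal.} 203 1009-1036

\bibitem[MNP]{MNP} V. Maz'ya, S. Nazarov, B. Plamenevskij 2000 \textit{Asymptotic theory of elliptic boundary value problems in singularly perturbed domains} (Basel: Birkh\"auser)

\bibitem[MV]{MV} S. Moskow, M. Vogelius 1997 First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof \textit{Proc. Roy. Soc. Edinburgh A} 127 1263-1299

\bibitem[OSY]{OSY} O.A. Oleinik, A.S. Shamaev, G.A. Yosifian 1992 \textit{Mathematical problems in elasticity and homogenization} (Amsterdam: North-Holland)

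\bibitem[Sa]{Sa} G. Savar\'e 1997 Regularity and perturbation results for mixed second order elliptic problems \textit{Comm. Partial Differential Equations} 22 869-899

\bibitem[Se]{Se} N.N. Senik 2023 Homogenization for locally periodic elliptic problems on a domain \textit{SIAM J. Math. Anal.} 55 849-881

\bibitem[SZ]{SZ} Z. Shen, J. Zhuge 2017 Convergence rates in periodic homogenization of systems of elasticity \textit{Proc. Amer. Math. Soc.} 145 1187-1202

\bibitem[S1]{S1} T.A. Suslina 2013 Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates \textit{Mathematika} 59 463-476

\bibitem[S2]{S2} T.A. Suslina 2013 Homogenization of the Neumann problem for elliptic systems with periodic coefficients \textit{SIAM J. Math. Anal.} 45 3453-3493

\bibitem[Z]{Z} V.V. Zhikov 2005 On operator estimates in homogenization theory \textit{Dokl. Math.} 72 534-538

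\bibitem[ZP]{ZP} V.V. Zhikov, S.E. Pastukhova 2016 Operator estimates in homogenization theory \textit{Russian Math. Surveys} 71 417-511

\end{thebibliography}
\end{document}
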